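\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{bbm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\exend}{\hfill$\Diamond$}

\DeclareMathOperator{\mgcd}{mgcd}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Local conjugacy of toral endomorphisms]
{Local conjugacy of linear endomorphisms \\[2mm]
of the $2$-torus, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Baake, Roberts and Weiss, two integer
  $2\!\times\!2$-matrices are conjugate modulo every $n$ precisely when
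  they agree in determinant, trace and matrix gcd. A short proof is
  given, by an induction that removes one prime factor from the matrix
  gcd at a time. The scalar parts of the two matrices then have to be
  compared only over a field, and neither quadratic forms nor quadratic
  orders are needed.
\end{abstract}

\maketitle

\section{Introduction}

An integer matrix $M\in\Mat(2,\ZZ)$ defines a dynamical system on the
torus $\TT^2=\RR^2/\ZZ^2$ that maps each of the finite lattices
$L_n=\{x\in\TT^2\mid nx=0\}$ into itself. On $L_n$, the dynamics depends
only on $M$ mod $n$, so two matrices that are conjugate mod $n$ have the
same orbit structure there. This can happen for all $n$ simultaneously
even when the matrices are not conjugate over $\ZZ$, see
\cite[Ex.~3]{BRW}. For which pairs does it happen?

Baake, Roberts and Weiss \cite[Thm.~2]{BRW} showed that the answer
involves just three integers, namely the determinant, the trace and the
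\emph{matrix gcd}. Their result has since been applied to reversing
symmetries \cite{BNR} and to period sets \cite{LN}. Their proof uses the
values of primitive binary quadratic forms to bring each matrix into a
normal form mod $n$. A divisibility lemma and a further conjugation then
connect the two normal forms.

Versions of the result also occur in algebra and number theory. Avni,
Onn, Prasad and Vaserstein \cite[Sec.~2]{AOPV} classify
$2\!\times\!2$-matrices over a local principal ideal ring by writing
them as a scalar plus a multiple of a cyclic matrix, where the scalar is
kept as one of the invariants. Duke and T\'oth \cite{DT} give a normal
form for Frobenius elements of elliptic curves, which Centeleghe
\cite{C} derives from a cyclic vector and an explicit basis of a
quadratic order. Ueki \cite[Lemmas~4.4 and 4.5]{U} treats hyperbolic
automorphisms by means of invertible lattices over such orders. Closest
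to the present note is the short argument of Pollack and Weston
\cite[Lemma~4.1]{PW} for invertible matrices over the $p$-adic integers,
which also splits off a scalar and uses a cyclic vector for the rest.

When one splits off the entire scalar part at once, as in
\cite{BRW,AOPV,PW}, one is left with having to show that it is the
\emph{same} for both matrices, modulo the matrix gcd or a prime power in
it. This is the one delicate step, because the characteristic polynomial
of a scalar matrix mod $p^j$ need not determine the scalar. Our aim is to
remove this step. We take over the alternative `scalar or cyclic' from
\cite{AOPV}, and the idea of subtracting a scalar and dividing from
\cite{AOPV,BRW}. The difference is that we divide both matrices by a
\emph{single} prime and observe that the hypothesis of the theorem
survives. Scalars are then only ever compared over a field, and
induction does the rest.

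Section~\ref{sec:facts} fixes the notation and proves two standard facts.
The induction is Proposition~\ref{prop:descent} in
Section~\ref{sec:local}, and the result of \cite{BRW} follows as
Theorem~\ref{thm:main}. We close with its consequences and an example.
None of the proofs relies on the papers cited.

\section{Notation and two elementary facts}\label{sec:facts}

We write $\ZZ_n=\ZZ/n\ZZ$, and $\GL(2,\ZZ_n)=\Mat(2,\ZZ_n)^{\times}$ for
the group of matrices whose determinant is a unit mod $n$. For
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Mat(2,\ZZ)$, the \emph{matrix gcd} of \cite{BRW} is the non-negative
integer
\[
   \mgcd(M) \, := \, \gcd(b,c,d-a),
\]
with $\gcd(0,0,0)=0$. A matrix is called \emph{scalar} when it is a
multiple of the identity $\one$. The first fact restates the definition.

\begin{fact}\label{fact:scalar}
  The matrix $M$ is scalar mod $n$ if and only if $n\mid\mgcd(M)$, and
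  then $M\equiv a\one$ mod $n$. \qed
\end{fact}

The second one is the usual cyclic vector argument. With $T=\trace(M)$
and $D=\det(M)$, let
$C=\left(\begin{smallmatrix}0&-D\\1&T\end{smallmatrix}\right)$ be the
companion matrix of $M$.

\begin{fact}\label{fact:cyclic}
  If the prime $p$ does not divide $\mgcd(M)$, there is an integer
  matrix $P$ with $MP=PC$ and $p\nmid\det(P)$.
\end{fact}

\begin{proof}
  For any $v\in\ZZ^2$, the matrix $P$ with columns $v$ and $Mv$
  satisfies $MP=PC$, because $M^2=TM-D\one$. The choices
  $v=\binom{1}{0},\binom{0}{1},\binom{1}{1}$ give the determinants $c$,
  $-b$ and $c-b+(d-a)$. Their gcd is $\mgcd(M)$, so one of them is not
  divisible by $p$.
\end{proof}

\section{Determination of local conjugacy by induction}\label{sec:local}

\subsection{Removing one prime}

We first construct a conjugacy at a single prime.

\begin{prop}\label{prop:descent}
  Let $p$ be a prime, and let $M,M'\in\Mat(2,\ZZ)$ have the same
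  characteristic polynomial $\chi$ and the same matrix gcd $r$. Then,
  there is an integer matrix $A$ with $AM=M'A$ and $p\nmid\det(A)$.
\end{prop}

\begin{proof}
  We use induction on $r$. If $r=0$, both matrices are scalar and have
  the same trace, so $M=M'$ and we take $A=\one$.

  If $p\nmid r$, Fact~\ref{fact:cyclic} gives $MP=PC$ and $M'P'=P'C$
  with the same $C$. The integer matrix $A=\det(P)\,P'P^{-1}$ satisfies
  $AM=M'A$, and $\det(A)=\det(P)\det(P')$ is prime to $p$.

  Otherwise, $r>0$ and $p\mid r$. By Fact~\ref{fact:scalar}, both
  matrices are scalar mod $p$. The scalar is the same, since it is the
  only root of $\chi$ in the field $\ZZ/p\ZZ$. We can thus write
  \[
     M \, = \, a\one+pN \quad\text{and}\quad M' \, = \, a\one+pN'
  \]
  with integer matrices $N$ and $N'$. Both have characteristic
  polynomial $p^{-2}\chi(a+px)$ and matrix gcd $r/p<r$. By induction,
  $AN=N'A$ for an integer matrix $A$ with $p\nmid\det(A)$, and the same
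  $A$ satisfies $AM=M'A$.
\end{proof}

\subsection{Conjugacy on all lattices}

It remains to combine the primes.

\begin{theorem}[{\cite[Thm.~2]{BRW}}]\label{thm:main}
  For arbitrary $M,M'\in\Mat(2,\ZZ)$, these two conditions are
  equivalent.
  \begin{itemize}
  \item[{\rm (a)}] For every $n\ge 2$, the matrices $M$ and $M'$, taken
    mod $n$, are conjugate under $\GL(2,\ZZ_n)$.
  \item[{\rm (b)}] The matrices $M$ and $M'$ have the same determinant,
    the same trace and the same matrix gcd.
  \end{itemize}
\end{theorem}

\begin{proof}
  Assume (a). Conjugation over $\ZZ_n$ preserves the determinant, the
  trace and the property of being scalar. So, the determinants and the
  traces agree mod every $n$ and are therefore equal. By
  Fact~\ref{fact:scalar}, the non-negative integers $\mgcd(M)$ and
  $\mgcd(M')$ have the same divisors, so they are equal as well.

  Assume (b). Let $m$ be the product of the distinct primes $p$ that
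  divide $n$, let $A_p$ be the matrix from
  Proposition~\ref{prop:descent} for $p$, and put
  $A=\sum_{p\mid n}\frac{m}{p}A_p$. Then, $AM=M'A$. For each $p\mid n$,
  we have $A\equiv\frac{m}{p}A_p$ mod $p$, whence $p\nmid\det(A)$.
  Consequently, $A$ is invertible mod $n$, which gives (a).
\end{proof}

This completes the proof. The two consequences recorded in
\cite[Cors.~3 and 4]{BRW}, on the lattice dynamics and on the ring
$\widehat{\ZZ}=\varprojlim\ZZ_n$, can be read off from it. The second no
longer needs a compactness argument.

\begin{coro}
  Under condition {\rm (b)}, the directed graphs on $L_n$ with edges
  $x\to Mx$ and $x\to M'x$ are isomorphic for every $n$. Moreover,
  {\rm (a)} and {\rm (b)} are equivalent to the conjugacy of $M$ and
  $M'$ under $\GL(2,\widehat{\ZZ})$.
\end{coro}

\begin{proof}
  The matrix $A$ from the last proof permutes $L_n$, and sends the edge
  $x\to Mx$ to the edge $Ax\to M'Ax$. Next, $\widehat{\ZZ}$ is the
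  product of the rings of $p$-adic integers, so (b) makes the family
  $(A_p)_p$ an element of $\GL(2,\widehat{\ZZ})$ that conjugates $M$
  into $M'$. Conversely, any such conjugacy gives (a) by reduction mod
  $n$.
\end{proof}

\begin{example}\label{ex:four}
  The matrices
  \[
     M \, = \, \begin{pmatrix}1&4\\12&49\end{pmatrix}
     \quad\text{and}\quad
     M' \, = \, \begin{pmatrix}5&8\\28&45\end{pmatrix}
  \]
  have $\chi(x)=x^2-50x+1$ and $r=4$. For $p=2$, two steps of the
  induction lead to the pair
  $\left(\begin{smallmatrix}0&1\\3&12\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}1&2\\7&11\end{smallmatrix}\right)$. The
  choice $v=\binom{1}{0}$ works for both, and results in
  $A=\left(\begin{smallmatrix}3&1\\0&7\end{smallmatrix}\right)$. Indeed,
  $AM=M'A=\left(\begin{smallmatrix}15&61\\84&343\end{smallmatrix}\right)$,
  so this one matrix is a conjugacy on all $L_n$ with $n$ prime to $21$.
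  \exend
\end{example}

\begin{remark}
  Example~\ref{ex:four} shows why we divide by one prime only. There,
  $\chi\equiv(x-1)^2\equiv(x+1)^2$ mod $4$, so $\chi$ mod $r$ does not
  reveal the scalar part. More generally, $(x-a)^2$ has the second root
  $a+p^{j-1}$ mod $p^j$ as soon as $j\ge 2$. The appeal to a unique root
  mod $p^j$ at the end of the proof of \cite[Lemma~4.1]{PW} thus needs a
  supplement, which the trace provides for the odd primes of interest
  there. In Proposition~\ref{prop:descent}, only $j=1$ occurs, and $p=2$
  needs no separate treatment.

  In \cite{BRW}, the scalar parts are matched by Lemma~3, which states
  that the lower right entries of $M$ and $M'$ are congruent mod $r$.
  This is now a consequence of the theorem rather than an ingredient:
  the two matrices are scalar and conjugate mod $r$, hence equal mod
  $r$. \exend
\end{remark}

\end{document}
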